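\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,booktabs,multirow,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\APS}{\mathrm{APS}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\down}[1]{\left\lfloor #1 \right\rfloor_2}
\newcommand{\up}[1]{\left\lceil #1 \right\rceil_2}
\setenumerate[1]{label=\rm(\it{\roman{*}}\rm),leftmargin=*}

\begin{document}

\title{Fair Shares of Indivisible Goods and Chores\\ under Unequal Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the assignment of indivisible objects to agents who have additive preferences and arbitrary entitlements. A standard benchmark for this setting is the AnyPrice share (APS). For goods, we show that every agent can be given $2/3$ of her APS. This improves on the ratio $3/5$ of Babaioff, Ezra, and Feige (EC 2021). For chores, we show that the cost of every agent can be kept within $3/2$ of her chore share, and hence of her APS. This improves on the ratio $1.733$ of Feige and Huang (EC 2023). No smaller constant is possible for the chore share, so its optimal ratio is exactly $3/2$. Both assignments can be computed in polynomial time. As in the view of ordinal proportionality as a matching problem, agents in our procedure for goods claim objects from prefixes of their rankings. We let the claims respond to prices, and we charge a common price to the claims that compete for a prefix.
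\end{abstract}

\maketitle

\section{Introduction}

Indivisible objects often have to be divided among parties whose rights or duties differ in size. Partners own different stakes in a firm, and employees who share a set of tasks work different hours. In this setting there is a set of agents $N=\{1,\ldots,n\}$ and a set of objects $O=\{o_1,\ldots,o_m\}$. Each agent $i$ has an \emph{entitlement} $e_i>0$, and the entitlements sum to one. The objects are either all \emph{goods} or all \emph{chores}, and no money changes hands. The survey \cite{Suk25} describes the area.

In this paper, we study how much of a fair share can be guaranteed to all agents at once. The \emph{AnyPrice share} (APS) of an agent is the utility that she can secure with budget $e_i$ however the goods are priced, provided that the prices sum to one \cite{BEF24}. It has a counterpart for chores, which is bounded from below by the simpler \emph{chore share} \cite{FH23}. None of these shares can always be met exactly. Babaioff, Ezra, and Feige \cite{BEF24} guaranteed $3/5$ of the APS for goods. Feige and Huang \cite{FH23} guaranteed $1.733$ times the chore share for chores, and gave an example that rules out any constant below $3/2$ for that share. To our knowledge, neither guarantee has been improved in the literature since.

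\paragraph{Contributions}

We close the gap for the chore share, and we improve the approximation of the APS for both goods and chores. For goods, there is always an assignment in which each agent gets at least $2/3$ of her APS. For chores, there is always an assignment in which each agent bears at most $3/2$ times her chore share. Both can be found in polynomial time. Table~\ref{table:summary} lists the results. The optimal ratios for the APS itself remain open.

Our procedure for goods shares a device with the work of Aziz, Gaspers, Mackenzie, and Walsh \cite{AGMW15}. They express proportionality with respect to stochastic dominance as a list of quotas, one for each prefix of each agent's ranking. A unit of quota becomes a vertex that is adjacent to the objects of a prefix, and fairness becomes the existence of a matching. We call such a vertex a \emph{claim}. The claims of \cite{AGMW15} depend only on rankings and entitlements, and claims of that kind cannot secure a constant fraction of a share for goods \cite{HS21}. We instead let each agent choose her claims as prices develop.

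A claim leaves open which object of the prefix the agent will get. For goods, we postpone that decision until Hall's condition becomes tight. The agent then pays no more for her object than anyone has paid for any object in the prefix. For chores, an agent who takes one costly chore has her payment lifted to the level paid for later costly chores. In both cases she can treat a whole prefix as if it had a single price. An averaging argument shows that she can always choose a prefix for which this loses nothing.

\begin{table}[h!]
\centering
\begin{tabular}{llll}
\toprule
Objects & Share & Earlier ratio & New ratio\\
\midrule
Goods & APS & $3/5$ \cite{BEF24} & $\mathbf{2/3}$ \textbf{(Th.~\ref{th:goods})}\\
\midrule
\multirow{2}{*}{Chores} & Chore share & $1.733$ \cite{FH23} & $\mathbf{3/2}$\textbf{, optimal (Th.~\ref{th:chores}, Cor.~\ref{cor:optimal})}\\
 & APS & $1.733$ \cite{FH23} & $\mathbf{3/2}$ \textbf{(Th.~\ref{th:chores})}\\
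\bottomrule
\end{tabular}
\caption{Share guarantees for any number of additive agents with arbitrary entitlements. Bold entries are proved here.}
\label{table:summary}
\end{table}

\section{Related work}

For equal entitlements, the most studied share is the maximin share (MMS) of Budish \cite{Bud11}. It cannot always be guaranteed \cite{KPW18}; see \cite{EG26a} for recent impossibility bounds. The ratios $7/9$ for goods \cite{HZ25} and $13/11$ for chores \cite{HS23} can be achieved, and the ratio approaches one as the number of agents grows \cite{LLT26}. These results assume that all entitlements are the same.

The weighted maximin share \cite{FGH19} is one way to account for entitlements. It admits only a $1/n$ approximation for goods, but constant approximations for chores \cite{LWX25,NER26}. Unlike the APS, it depends on the entitlements of the other agents. Ezra and Garbuz \cite{EG26b} study the APS when only almost all agents have to be served.

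The closest works to ours are \cite{BEF24} and \cite{FH23}. The ratio $3/5$ of \cite{BEF24} comes from a bidding game in which entitlements serve as budgets and each object is paid for as soon as it is won. We borrow the use of budgets from that game, together with the argument that an unsatisfied agent would have forced everyone else to overspend. For chores, the ratio $2$ follows from \cite{BEF24} or \cite{LLW22}. Feige and Huang \cite{FH23} lowered it to $1.733$ with picking sequences, and to $8/5$ for equal entitlements. They also showed that no picking sequence has a ratio below $3/2$. Our procedure attains $3/2$, but it uses cardinal costs and is not a picking sequence.

The matching formulation of \cite{AGMW15} covers unequal entitlements as well. It was later applied to weighted proportionality up to one object \cite{PN24}. We use three further known ideas. The reduction to a common ranking is due to Bouveret and Lema\^{\i}tre \cite{BL16}. Setting prices by means of Hall's condition is familiar from unit-demand auctions \cite{DGS86}. Rounding to powers of two, so that sizes divide one another, is standard in bin packing \cite{CGJ87}.

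\section{Preliminaries}

For goods, agent $i$ has an additive utility function $u_i\colon 2^O\to\mathbb{R}_{\ge0}$. For chores, she has an additive cost function $c_i\colon 2^O\to\mathbb{R}_{\ge0}$. An \emph{assignment} $p$ is a partition of $O$ into bundles $p(1),\ldots,p(n)$. A problem is \emph{ordered} if $u_i(o_1)\ge\cdots\ge u_i(o_m)$ for all $i$, or $c_i(o_1)\ge\cdots\ge c_i(o_m)$ for all $i$. The \emph{ordered version} of a problem is obtained by sorting each agent's values separately.

\begin{lemma}[\cite{BL16}]\label{lemma:ordered}
An assignment for the ordered version can be turned in polynomial time into an assignment for the original problem in which no agent has lower utility or higher cost.
\end{lemma}
\begin{proof}
For goods, let the owner of $o_t$ pick her best remaining object, for $t=1,\ldots,m$. The object that she picks is worth at least her $t$-th largest utility. For chores, let the owner of $o_t$ pick her cheapest remaining object, for $t=m,\ldots,1$. She chooses among $t$ chores, so she incurs at most her $t$-th largest cost.
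\end{proof}

The shares below depend only on an agent's entitlement and on the multiset of her values. Hence we consider ordered problems from now on.

Suppose that $o_1,\ldots,o_t$ have been assigned. A \emph{claim} with \emph{deadline} $k$, where $t<k\le m$, asks for one of $o_{t+1},\ldots,o_k$. For a list of claims, let $\nu(k)$ be the number of claims with deadline at most $k$. The list has \emph{slack} if $\nu(k)<k-t$ for all $t<k\le m$. A position $k>t$ is \emph{tight} if $\nu(k)=k-t$. The next lemma is Hall's theorem for prefixes.

\begin{lemma}\label{lemma:hall}
Suppose that one claim is added to a list with slack.
\begin{enumerate}
\item All claims can be served with distinct objects.
\item If $k^*$ is the largest tight position, then the claims with deadline at most $k^*$ can be served with exactly the objects $o_{t+1},\ldots,o_{k^*}$. After this is done, the remaining list has slack.
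\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu(k)\le k-t$ for all $k>t$. Sort the claims by deadline and give $o_{t+j}$ to the $j$-th claim. If this claim has deadline $k$, then $j\le\nu(k)\le k-t$, so the deadline is met. The first $k^*-t$ claims are those with deadline at most $k^*$. For $k>k^*$, the number of remaining claims with deadline at most $k$ is $\nu(k)-(k^*-t)<k-k^*$.
\end{proof}

We call the numbers $1,\frac12,\frac14,\ldots$ \emph{dyadic}. For $y>0$, let $\down{y}$ be the largest dyadic number that is at most $y$, and let $\down{0}=0$. Thus $\down{y}=1$ for $y\ge1$. For $0<y\le1$, let $\up{y}$ be the smallest dyadic number that is at least $y$.

\begin{lemma}\label{lemma:dyadic}
Let $y_1\ge\cdots\ge y_s$ be dyadic or zero, and let $K$ be a positive integer. If $y_1+\cdots+y_{s-1}<K$, then $y_1+\cdots+y_s\le K$.
\end{lemma}
\begin{proof}
If $y_s>0$, then both $K$ and $y_1+\cdots+y_{s-1}$ are multiples of $y_s$.
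\end{proof}

\section{Shares under unequal entitlements}

We now define the shares. Let $\Pi$ be the set of non-negative price vectors on $O$ whose entries sum to one. Prices and other weights on objects are extended additively to sets.

\paragraph{Goods}
The AnyPrice share \cite{BEF24} of agent $i$ is
\[\APS_i=\min_{\pi\in\Pi}\ \max\{u_i(S): S\subseteq O,\ \pi(S)\le e_i\}.\]

\paragraph{Chores}
The AnyPrice share is
\[\APS_i=\max_{\pi\in\Pi}\ \min\{c_i(S): S\subseteq O,\ \pi(S)\ge e_i\}.\]
With $k=\lfloor 1/e_i\rfloor$, the chore share \cite{FH23} is
\[\CS_i=\max\{e_i\,c_i(O),\ c_i(o_1),\ c_i(o_k)+c_i(o_{k+1})\},\]
where a chore with index above $m$ has cost zero. Feige and Huang \cite{FH23} showed that $\CS_i\le\APS_i$.

\begin{example}[cf.\ \cite{BEF24}]\label{example:aps}
Let $e_i=2/5$, and let four goods have utilities $1,\frac12,\frac12,\frac12$. If agent $i$ cannot afford the first good, then the other three cost less than $3/5$ together, and she can afford two of them. At the prices $\frac25,\frac15,\frac15,\frac15$ she cannot obtain utility above $1$. Hence $\APS_i=1$.
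\end{example}

We use the APS for goods through the following consequence of its definition.

\begin{lemma}\label{lemma:weights}
Consider goods with $\APS_i\ge1$. Let $\psi\colon O\to\mathbb{R}_{\ge0}$ and $A>0$ be such that $\psi(S)\ge A$ whenever $u_i(S)\ge1$. Then $e_i\,\psi(O)\ge A$.
\end{lemma}
\begin{proof}
Since $u_i(O)\ge1$, we have $\psi(O)>0$. At the prices $\psi/\psi(O)$, the agent can afford some $S$ with $u_i(S)\ge1$. Hence $A\le\psi(S)\le e_i\,\psi(O)$.
\end{proof}

\section{Goods}\label{sec:goods}

In this section, we prove the guarantee for goods. Each agent first chooses a threshold, which determines the prefix that she will claim. The objects are then sold at falling prices.

\subsection{Choosing a threshold}

Fix an agent and omit her index. A good $o$ is \emph{large} if $u(o)\ge\frac23$. Let $L$ be the set of large goods, and let $W=1-e|L|$. For a threshold $\theta\in[\frac13,\frac12]$, define
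\[d_\theta(o)=\down{\frac{u(o)}{2/3-\theta}},\qquad K(\theta)=e\,\bigl|\{o:\theta\le u(o)<\tfrac23\}\bigr|,\qquad U(\theta)=e\sum_{o:\,u(o)<\theta}d_\theta(o).\]
An agent who owns a good worth at least $\theta$ needs at most $\frac23-\theta$ more. Any further goods with total weight $d_\theta$ at least one supply that amount.

We say that $\theta$ is \emph{admissible} for $u$ if
\begin{gather}
e\,u(O\setminus L)\ge W,\quad\text{and}\label{eq:value}\\
\lambda K(\theta)+(1-\lambda)U(\theta)\ge W\quad\text{for all }\lambda\in[\tfrac12,\tfrac23].\label{eq:holder}
\end{gather}
In Example~\ref{example:aps}, we have $W=\frac35$ and $K(\frac12)=\frac65$, and the threshold $\frac12$ is admissible.

\begin{lemma}\label{lemma:goods-threshold}
If $\APS\ge1$, then an admissible threshold exists.
\end{lemma}
\begin{proof}
For \eqref{eq:value}, apply Lemma~\ref{lemma:weights} with $A=1$, with $\psi=1$ on $L$ and $\psi=u$ elsewhere.

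For \eqref{eq:holder}, it suffices to find $\theta$ such that
\begin{equation}\label{eq:three}
K(\theta)+U(\theta)+\min\{K(\theta),W\}\ge3W.
\end{equation}
Indeed, \eqref{eq:three} implies both $K(\theta)+U(\theta)\ge2W$ and $2K(\theta)+U(\theta)\ge3W$. These are the cases $\lambda=\frac12$ and $\lambda=\frac23$ of \eqref{eq:holder}, which is linear in $\lambda$. We show that \eqref{eq:three} holds in expectation when $\theta$ is uniform on $[\frac13,\frac12]$.

Call a good \emph{middle} if its utility lies in $[\frac13,\frac23)$, and \emph{small} if its utility is below $\frac13$. A middle good contributes exactly $e$ to $K(\theta)+U(\theta)$, because $\frac23-\theta\le\frac13$. Consider a small good of utility $x>0$, and choose $j\ge0$ with $2^jx\in[\frac16,\frac13)$. The number $r=\frac23-\theta$ is uniform on $[\frac16,\frac13]$. The weight $d_\theta$ of the good is $2^{-j}$ if $r\le2^jx$, and $2^{-j-1}$ otherwise. Its expectation is therefore
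\[6\left(2^{-j}\bigl(2^jx-\tfrac16\bigr)+2^{-j-1}\bigl(\tfrac13-2^jx\bigr)\right)=3x.\]

Since $K$ is non-increasing, there is $z\in[\frac13,\frac12]$ such that $K(\theta)\ge W$ for $\theta<z$ and $K(\theta)\le W$ for $\theta>z$. Writing $y^+=\max\{y,0\}$, we get
\[\mathbb{E}\bigl[\min\{K(\theta),W\}\bigr]=(6z-2)W+e\sum_{o\text{ middle}}6\bigl(\min\{u(o),\tfrac12\}-z\bigr)^+.\]
Let $A=5-6z\in[2,3]$, and define
\[\psi(o)=\begin{cases}A&\text{if $o$ is large,}\\ 1+6\bigl(\min\{u(o),\frac12\}-z\bigr)^+&\text{if $o$ is middle,}\\ 3u(o)&\text{if $o$ is small.}\end{cases}\]
The expectation of the left side of \eqref{eq:three} is $(3-A)W+e\,\psi(O\setminus L)$.

We claim that $\psi(S)\ge A$ whenever $u(S)\ge1$. This is clear if $S$ contains a large good. Otherwise we distinguish cases by the number of middle goods in $S$, using $6y^+\ge3y$.
\begin{enumerate}
\item If there are none, or at least three, then $\psi(S)\ge3\ge A$.
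\item Suppose that there is one, with utility $x$. If $x\ge\frac12$, then
\[\psi(S)\ge1+6(\tfrac12-z)+3(1-x)\ge A\]
because $x<\frac23$. If $x<\frac12$, then $\psi(S)\ge1+3(x-z)+3(1-x)=4-3z\ge A$ because $z\ge\frac13$.
\item Suppose that there are two, with utilities $x\ge x'$. If $x\ge\frac12$, then $\psi(S)\ge2+6(\frac12-z)=A$. If $x<\frac12$, then
\[\psi(S)\ge2+3(x-z)+3(x'-z)+3(1-x-x')=A.\]
\end{enumerate}
Lemma~\ref{lemma:weights} now gives $e|L|A+e\,\psi(O\setminus L)\ge A$, that is, $e\,\psi(O\setminus L)\ge AW$. Hence the expectation is at least $3W$.
\end{proof}

\subsection{The assignment procedure}

Assume that each agent $i$ has an admissible threshold $\theta_i$. Write $d_i$ for her weight function $d_{\theta_i}$, and let $k_i$ be the number of goods with $u_i(o)\ge\theta_i$.

The procedure runs in rounds. At the start of a round, a prefix $o_1,\ldots,o_t$ has been sold and there is a list of pending claims with slack. Initially $t=0$ and the list is empty. Every agent $i$ who has not \emph{finished} proposes one claim, together with a price \emph{limit}, as follows.

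\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item If $u_i(o_{t+1})\ge\frac23$, she proposes deadline $t+1$ with limit $e_i$.
\item If $\theta_i\le u_i(o_{t+1})<\frac23$, she proposes deadline $k_i$. The limit is $\frac23e_i$ if she has not yet filed a claim of this type, and $\frac12e_i$ if she has filed one.
\item If $u_i(o_{t+1})<\theta_i$, she proposes deadline $t+1$. If she never filed a claim of type (G2), the limit is $e_i\,u_i(o_{t+1})$. If she filed one and it was served at price $\lambda_ie_i$, the limit is $(1-\lambda_i)\,e_i\,d_i(o_{t+1})$.
\end{enumerate}

A proposal with the highest limit is \emph{filed}, that is, added to the list. Its limit is the \emph{price of the round}. If some position is now tight, let $k^*$ be the largest one. The goods $o_{t+1},\ldots,o_{k^*}$ are then sold as in Lemma~\ref{lemma:hall}, \emph{each at the price of the round}. An agent finishes as soon as she owns goods worth at least $\frac23$, or has filed two claims of type (G2).

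The rounds stop when all goods are sold or all agents have finished. Claims that are still pending are then served for free, which Lemma~\ref{lemma:hall} permits. Leftover goods are assigned arbitrarily. Distinct claims receive distinct goods, so there are at most $m$ rounds.

Two observations show that the rules are well defined. First, a claim with deadline $t+1$ makes position $t+1$ tight, so it is served with $o_{t+1}$ in the round in which it is filed. Second, a claim of type (G2) by agent $i$ is served precisely in the round in which $o_{k_i}$ is sold. It is therefore still pending when she applies rule (G2) again, and it has been served when she applies rule (G3).

\begin{lemma}\label{lemma:clock}
The following statements hold.
\begin{enumerate}
\item If agent $i$ files exactly one claim of type (G2) and it is served at price $\lambda_ie_i$ in some round, then $\frac12\le\lambda_i\le\frac23$.
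\item The prices of the rounds are non-increasing.
\item Each agent $i$ pays at most $e_i$ in total, and less than $e_i$ if she does not finish.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first two statements together, by induction on the rounds. Suppose that the claim in \textit{(i)} is served in the current round. It was filed at price $\frac23e_i$, and prices have not risen since, so $\lambda_i\le\frac23$. Either it was filed in the current round, or agent $i$ is proposing the limit $\frac12e_i$ in this round. In both cases $\lambda_i\ge\frac12$.

Consequently, her limits under (G3) are at most $\frac12e_i$, and they do not increase with $t$. Her limits under (G1) and (G2) are $e_i$, $\frac23e_i$ and $\frac12e_i$, in this order. So no agent's limit rises from one round to the next. No agent returns after finishing, and so the highest limit does not rise either.

For \textit{(iii)}, we go through the ways in which an agent can obtain goods. Under (G1) she buys one good at price $e_i$ and finishes. If she files two claims of type (G2), then both are served at price at most $\frac12e_i$ by \textit{(ii)}.

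Suppose that she buys goods under (G3) only. She pays $e_i$ times her utility, which is less than $e_i$ if she does not finish. Each of her goods is worth less than $\frac12$, so two of them are worth less than $1$. If she buys three or more, then those before the last are worth less than $\frac23$ together. The last one is no better than the second, so it is worth less than $\frac13$. Her utility is again less than $1$.

Finally, suppose that she files exactly one claim of type (G2), and let $S$ be the set of goods that she buys under (G3). She pays $\lambda_ie_i+(1-\lambda_i)e_i\,d_i(S)$. Once $d_i(S)\ge1$, her utility is at least $\theta_i+(\frac23-\theta_i)$ and she has finished. Thus $d_i(S)<1$ as long as she has not finished, and $d_i(S)\le1$ at all times by Lemma~\ref{lemma:dyadic}.
\end{proof}

\begin{lemma}\label{lemma:goods-correct}
Every agent finishes and receives utility at least $\frac23$.
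\end{lemma}
\begin{proof}
A finished agent receives utility at least $\frac23$, since two claims of type (G2) bring her at least $2\theta_i\ge\frac23$.

Suppose that agent $i$ does not finish. Then all goods are sold, and she makes a proposal in every round. Let $\pi(o)$ be the price of good $o$. Lemma~\ref{lemma:clock}\textit{(iii)} gives $\pi(O)<\sum_je_j=1$. On the other hand, $\pi(o)$ is at least her limit in the round in which $o$ is sold. In that round the first unsold good is $o$ or an earlier good. In particular, each of her large goods has price at least $e_i$. Below, $L$, $W$, $K$ and $U$ refer to agent $i$.

First suppose that she never files a claim of type (G2). Then every good with $\theta_i\le u_i(o)<\frac23$ has price at least $\frac23e_i\ge e_iu_i(o)$. Every good with $u_i(o)<\theta_i$ also has price at least $e_iu_i(o)$. By \eqref{eq:value},
\[\pi(O)\ge e_i|L|+e_i\,u_i(O\setminus L)\ge1.\]

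Now suppose that she files one such claim, and that it is served at price $\lambda_ie_i$. The goods $o_1,\ldots,o_{k_i}$ are all sold in that round or earlier. By Lemma~\ref{lemma:clock}\textit{(ii)}, each of them has price at least $\lambda_ie_i$. Every good with $u_i(o)<\theta_i$ is sold in a round in which her limit either is at least $\frac12e_i$ or is given by (G3). In both cases its price is at least $(1-\lambda_i)e_i\,d_i(o)$. By Lemma~\ref{lemma:clock}\textit{(i)} and \eqref{eq:holder},
\[\pi(O)\ge e_i|L|+\lambda_iK(\theta_i)+(1-\lambda_i)U(\theta_i)\ge1.\]
Both cases contradict $\pi(O)<1$.
\end{proof}

The proof used only $\sum_je_j\le1$, so agents may be left out of the procedure.

\begin{theorem}\label{th:goods}
For goods with additive utilities and arbitrary entitlements, there is an assignment $p$ with $u_i(p(i))\ge\frac23\APS_i$ for all $i\in N$.
\end{theorem}
\begin{proof}
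By Lemma~\ref{lemma:ordered}, we may assume that the problem is ordered. Leave out the agents whose APS is zero, and scale the utilities of the others so that $\APS_i=1$. Then apply Lemmas~\ref{lemma:goods-threshold} and~\ref{lemma:goods-correct}.
\end{proof}

\section{Chores}\label{sec:chores}

We now turn to chores. Here the agents earn money, and agent $i$ is released from further work once she has earned $e_i$. The difficulty is that an agent who already has a costly chore may be unable to take a second one. She then has no influence on the prices of the next chores. We compensate for this by raising the payment for the chore that she has.

Throughout this section, all costs are positive and
\begin{equation}\label{eq:normal}
e_i\,c_i(O)\le1,\qquad c_i(o_1)\le1,\qquad e_i\,\bigl|\{o:c_i(o)>\tfrac12\}\bigr|\le1\qquad\text{for all }i\in N.
\end{equation}
The proof of Theorem~\ref{th:chores} justifies these assumptions.

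\subsection{Choosing a threshold}

Fix an agent and omit her index. A chore is \emph{small} if its cost is at most $\frac12$. Given a \emph{capacity} $C\in[\frac12,1]$, a chore is \emph{big} if $\frac12<c(o)\le\frac32-C$, and \emph{huge} if $c(o)>\frac32-C$. Thus a big chore leaves room for small chores of total cost $C$. Define
\begin{gather*}
H(C)=e\,|\{\text{huge chores}\}|,\qquad F(C)=e\,|\{\text{big chores}\}|,\\
U(C)=e\sum_{o\text{ small}}\up{c(o)/C}.
\end{gather*}

An agent who receives only small chores needs a separate rule for what to charge. Call a non-decreasing function $g\colon(0,\frac12]\to\mathbb{R}_{>0}$ \emph{safe} if, for all $\frac12\ge x_1\ge\cdots\ge x_s>0$,
\[g(x_1)+\cdots+g(x_{s-1})<1\quad\text{implies}\quad x_1+\cdots+x_s\le\tfrac32.\]

\begin{lemma}\label{lemma:safe}
The functions $g_1(x)=\frac13\up{2x}$ and $g_2(x)=\min\{\frac9{10}x,\frac25\}$ are safe.
\end{lemma}
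\begin{proof}
For $g_1$, Lemma~\ref{lemma:dyadic} with $K=3$ gives $\sum_{l\le s}\up{2x_l}\le3$, and so $\sum_{l\le s}x_l\le\frac32$.

For $g_2$, suppose that $x_1+\cdots+x_s>\frac32$, so that $s\ge4$. Let $\Sigma=\sum_{l<s}g_2(x_l)$, and let $j$ be the number of indices $l<s$ with $x_l>\frac49$. We show that $\Sigma\ge1$. This is clear if $j\ge3$. For $j\le2$, we have
\[\Sigma\ge\tfrac9{10}\bigl(\tfrac32-x_s\bigr)-\tfrac1{20}j\qquad\text{and}\qquad\Sigma\ge\tfrac25j+\tfrac9{10}(3-j)x_s.\]
Adding $3-j$ times the first inequality to the second gives
\[20(4-j)\Sigma\ge(3-j)(27-j)+8j.\]
For $j=0,1,2$, the right side is $81$, $60$ and $41$, respectively. Hence $\Sigma\ge1$.
\end{proof}

\begin{lemma}\label{lemma:chores-threshold}
There are a capacity $C$, a number $\lambda^0\in[\frac13,1]$ and a safe function $g\le\lambda^0$ such that
\begin{gather}
H(C)+\lambda^0F(C)+e\sum_{o\text{ small}}g(c(o))\le1,\quad\text{and}\label{eq:plain}\\
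H(C)+\lambda F(C)+(1-\lambda)U(C)\le1\quad\text{for all }\lambda\in[\lambda^0,1].\label{eq:anchored}
\end{gather}
Moreover, $\lambda^0<1$ if there is a small chore.
\end{lemma}
\begin{proof}
Let $D=1-H(C)-F(C)$. This number does not depend on $C$, and it is non-negative by \eqref{eq:normal}. If there is no small chore, take $C=\frac12$, $\lambda^0=1$ and $g=g_1$. Otherwise, let $T>0$ be $e$ times the total cost of the small chores. We average over $C$.

A chore of cost $x>\frac12$ is big precisely when $C\le\frac32-x$. Together with $e\,c(O)\le1$, this gives
\[\int_{1/2}^1F(C)\,dC=e\sum_{o:\,c(o)>1/2}(1-c(o))\ge(1-D)-(1-T)=T-D.\]
For a small chore of cost $x$, choose $j\ge1$ with $2^jx\in(\frac12,1]$. Then $\up{x/C}$ equals $2^{-j+1}$ for $C<2^jx$, and $2^{-j}$ otherwise. Its integral over $[\frac12,1]$ is
\[2^{-j+1}\bigl(2^jx-\tfrac12\bigr)+2^{-j}\bigl(1-2^jx\bigr)=x.\]
Hence $\int_{1/2}^1U(C)\,dC=T$. It follows that $F-(1-D/T)U$ has a non-negative integral. So we can fix $C$ with
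\begin{equation}\label{eq:choice}
U(C)-F(C)\le D\,U(C)/T.
\end{equation}
Note also that $U(C)\ge U(1)=\frac12U(\frac12)$.

If $U(\frac12)\le3T$, let $g=g_1$ and $G=\frac13U(\frac12)$. Otherwise, let $g=g_2$ and $G=\frac9{10}T$. In both cases,
\[e\sum_{o\text{ small}}g(c(o))\le G\le T.\]
Set $\lambda^0=1-G/U(C)<1$. In the first case, $G/U(C)\le\frac23$, so $\lambda^0\ge\frac13\ge g_1$. In the second case, $U(C)>\frac32T$, so $\lambda^0>\frac25\ge g_2$.

The left side of \eqref{eq:anchored} equals $1-D+(1-\lambda)(U(C)-F(C))$. By \eqref{eq:choice}, for $\lambda\in[\lambda^0,1]$ it is at most $1-D+DG/T\le1$. Inequality \eqref{eq:plain} follows from the case $\lambda=\lambda^0$, because $(1-\lambda^0)U(C)=G$.
\end{proof}

\subsection{The assignment procedure}

Let $C_i$, $\lambda_i^0$ and $g_i$ be given by Lemma~\ref{lemma:chores-threshold} for agent $i$. The words small, big and huge always refer to a particular agent. For a chore that is small for $i$, write $d_i(o)=\up{c_i(o)/C_i}$.

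All agents start \emph{active}. An agent retires at the end of the first round in which the prices of her chores sum to at least her entitlement. If agent $i$ receives a chore that is big for her, then this chore is her \emph{anchor}. Its price is $\lambda_ie_i$, where the \emph{level} $\lambda_i$ starts at $\lambda_i^0$ and may rise later. Her current \emph{weight} $w_i(o)$ for a chore $o$ is given by the following table.

\begin{center}
\begin{tabular}{lccc}
\toprule
&$o$ huge&$o$ big&$o$ small\\
\midrule
without an anchor&$1$&$\lambda_i^0$&$g_i(c_i(o))$\\
with an anchor&$1$&$\lambda_i$&$\min\{(1-\lambda_i)\,d_i(o),\frac12\}$\\
\bottomrule
\end{tabular}
\end{center}

By \eqref{eq:plain} and \eqref{eq:anchored}, at all times we have
\begin{equation}\label{eq:total}
e_i\,w_i(O)\le1.
\end{equation}

Round $t=1,\ldots,m$ assigns the chore $o_t$. An agent is \emph{blocked} in this round if she has an anchor and $o_t$ is big for her. The round has three steps.

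\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Let $q_t$ be the minimum of $e_iw_i(o_t)$ over all active agents who are not blocked, and let $j$ be an agent who attains it.
\item Each active agent $i$ who has an anchor replaces $\lambda_i$ by
\[\max\bigl\{\lambda_i,\ \min\{1,\ q_t/e_i\}\bigr\}.\]
The price of her anchor changes accordingly.
\item Agent $j$ receives $o_t$ at price $q_t$.
\end{enumerate}

We must show that step (C1) always has an agent to choose, and that no agent receives too much. We first check that the raises in (C2) interfere little with the small chores.

\begin{lemma}\label{lemma:raise}
Suppose that the level of agent $i$ rises in a round $t$ in which $o_t$ is small for her. Then $d_i(o_t)=1$, and her new level is at most $\frac12$. Moreover, her weight for each small chore among $o_1,\ldots,o_t$ is $\frac12$ both before and after the raise.
\end{lemma}
\begin{proof}
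She is not blocked, so her old level $\lambda_i$ satisfies
\[\tfrac13\le\lambda_i<q_t/e_i\le\min\{(1-\lambda_i)d_i(o_t),\tfrac12\}.\]
This forces $d_i(o_t)>\frac12$, and so $d_i(o_t)=1$. The same then holds for her earlier small chores. The old and the new level are both at most $\frac12$, which gives the statement about weights.
\end{proof}

\begin{lemma}\label{lemma:cost}
No agent ever has a bundle of cost more than $\frac32$.
\end{lemma}
\begin{proof}
Chores arrive in order of non-increasing cost. If an agent receives a huge chore, it is her first chore. She earns $e_i$ for it and retires with cost at most $1$. If she receives only small chores, then she earns $e_ig_i(c_i(o))$ for each of them. She is still active when she receives the last one, so the bound follows because $g_i$ is safe.

Suppose that she has an anchor. It costs at most $\frac32-C_i$, and blocking prevents her from receiving a second big chore. We show that her small chores cost at most $C_i$ together. Let $o_t$ be the first of them.

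Assume that $d_i(o_t)=1$. If her level is at least $\frac12$, then she earns $(1-\lambda_i)e_i$ for $o_t$. Otherwise $q_t=\frac12e_i$, and step (C2) lifts her level to $\frac12$. In either case she has earned $e_i$ and retires, and $c_i(o_t)\le\frac12\le C_i$.

Assume now that $d_i(o_t)\le\frac12$. By Lemma~\ref{lemma:raise}, her level does not change in round $t$ or later. She earns $(1-\lambda_i)e_id_i(o)$ for each of her small chores $o$, so she retires once their total weight $d_i$ reaches one. By Lemma~\ref{lemma:dyadic}, this total never exceeds one. Since $c_i(o)\le C_id_i(o)$, their cost is at most $C_i$.
\end{proof}

Let $\pi(o)$ denote the current price of an assigned chore $o$.

\begin{lemma}\label{lemma:invariant}
Suppose that agent $i$ is active after round $t$, or receives $o_t$. Then, at the end of round $t$, we have $\pi(o_s)\le e_iw_i(o_s)$ for all $s\le t$.
\end{lemma}
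\begin{proof}
We use induction on $t$. Agent $i$ is active at the start of round $t$, so the bounds for $s<t$ hold at that time. Her weights for $o_1,\ldots,o_t$ do not decrease during the round. Indeed, if she receives an anchor, then none of these chores is small and their weights stay the same. If her level rises, then the weights of big chores rise, and Lemma~\ref{lemma:raise} covers the small ones.

Every price that is set or changed in round $t$ is at most $q_t$. It therefore suffices to show that $q_t\le e_iw_i(o_s)$ for all $s\le t$ at the end of the round.

If she has no anchor at the start of the round, then her weights are non-increasing along the order, because $g_i\le\lambda_i^0\le1$. Hence $q_t\le e_iw_i(o_t)\le e_iw_i(o_s)$.

Suppose that she has an anchor. If she is not blocked, then $q_t\le\frac12e_i$. If she is blocked, then she is still active after the round, and so $q_t<e_i$. In both cases $q_t\le\lambda_ie_i$ after step (C2), which covers her big and huge chores. If some $o_s$ with $s\le t$ is small for her, then so is $o_t$. In that case she is not blocked, and $q_t\le e_iw_i(o_t)\le e_iw_i(o_s)$.
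\end{proof}

\begin{lemma}\label{lemma:complete}
In every round there is an active agent who is not blocked.
\end{lemma}
\begin{proof}
Suppose that round $t$ is the first round without such an agent. Clearly $t>1$.

First assume that no agent is active. Every agent has then earned her entitlement, so $o_1,\ldots,o_{t-1}$ have total price at least $1$. Let $i$ be the agent who received $o_{t-1}$. We claim that $w_i(o_t)>0$. This could fail only if $o_t$ were small for her and she had an anchor at level $1$. But $\lambda_i^0<1$ when she has a small chore. Her level was below $1$ as long as she was active, and by Lemma~\ref{lemma:raise} it did not rise above $\frac12$ in round $t-1$. Now Lemma~\ref{lemma:invariant} and \eqref{eq:total} give
\[1\le\sum_{s<t}\pi(o_s)\le e_i\sum_{s<t}w_i(o_s)<e_i\,w_i(O)\le1,\]
a contradiction.

Now assume that some agents are active and that all of them are blocked. Let $i$ be one of them with the largest entitlement. By Lemma~\ref{lemma:invariant}, each assigned chore has price at most $e_i$. So a retired agent $j$ owns at least $e_j/e_i$ chores. An active agent $j$ owns her anchor, and $1\ge e_j/e_i$. Summing over all agents gives $t-1\ge1/e_i$. But $o_1,\ldots,o_t$ all cost more than $\frac12$ for agent $i$, so $t\le1/e_i$ by \eqref{eq:normal}. This is again a contradiction.
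\end{proof}

\begin{theorem}\label{th:chores}
For chores with additive costs and arbitrary entitlements, there is an assignment $p$ with $c_i(p(i))\le\frac32\CS_i\le\frac32\APS_i$ for all $i\in N$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:ordered}, we may assume that the problem is ordered. If some chore share is zero, give all chores to that agent. Otherwise, scale the costs so that $\CS_i=1$ for all $i$. Then \eqref{eq:normal} holds. In particular, for $k=\lfloor1/e_i\rfloor$ we have $c_i(o_{k+1})\le\frac12(c_i(o_k)+c_i(o_{k+1}))\le\frac12$.

Give each chore that has cost zero for some agent to such an agent, and remove it. This preserves \eqref{eq:normal}. The procedure assigns all remaining chores by Lemma~\ref{lemma:complete}, and Lemma~\ref{lemma:cost} bounds the costs.
\end{proof}

The following example of Feige and Huang \cite{FH23} shows that the constant cannot be lowered.

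\begin{example}\label{example:lower}
Consider $n$ agents with equal entitlements and $2n+1$ chores of unit cost. Each chore share is $(2n+1)/n$, and some agent must receive three chores. Her cost is at least $3n/(2n+1)$ times her chore share. This ratio tends to $\frac32$.
\end{example}

\begin{corollary}\label{cor:optimal}
The smallest constant $\rho$ such that every chore problem with additive costs and arbitrary entitlements has an assignment with $c_i(p(i))\le\rho\,\CS_i$ for all $i$ is $\rho=\frac32$.
\end{corollary}

\section{Computational Complexity}

In this section, we show that both assignments can be found efficiently. The procedure for goods was stated for utilities scaled by the APS, but it does not need the exact value of that share.

\begin{theorem}\label{th:poly}
If utilities, costs and entitlements are rational numbers given in binary, then assignments as in Theorems~\ref{th:goods} and~\ref{th:chores} can be computed in polynomial time.
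\end{theorem}
\begin{proof}
For goods, we may assume that the utilities are integers, so that $\APS_i$ is an integer. Call a positive integer $z$ \emph{certified} for agent $i$ if $u_i/z$ has an admissible threshold. This can be tested in polynomial time. The functions $K$ and $U$ are step functions of $\theta$ with $O(m)$ explicit breakpoints, and \eqref{eq:holder} needs to be checked only for $\lambda=\frac12$ and $\lambda=\frac23$.

By Lemma~\ref{lemma:goods-threshold}, every positive integer $z\le\APS_i$ is certified. The integer $2u_i(O)+1$ is not certified, because \eqref{eq:value} fails for it. Declare $0$ to be certified. Bisection, with a certified lower end and an uncertified upper end, finds a certified $z_i$ such that $z_i+1$ is not certified. Then $z_i\ge\APS_i$. Run the procedure of Section~\ref{sec:goods} with the utilities $u_i/z_i$, leaving out the agents with $z_i=0$. By Lemma~\ref{lemma:goods-correct}, agent $i$ receives at least $\frac23z_i$.

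For chores, the chore share is given by a formula. The functions $F$ and $U$ are step functions of $C$ with $O(m)$ explicit breakpoints. A capacity that satisfies \eqref{eq:choice} can be found by trying the breakpoints and one point in each interval between them.

Each procedure has at most $m$ rounds. Every price is computed directly from the input and the thresholds, or it equals an earlier price, or it has the form $2^{-j}(e_i-q)$ with $q$ an earlier price and $j$ polynomially bounded. Hence all numbers have polynomial length.
\end{proof}

\section{Conclusions}

We have used claims on prefixes of a ranking, together with a common price for competing claims, to obtain share guarantees under unequal entitlements. For the chore share, the resulting ratio $3/2$ is optimal. For the AnyPrice share, the ratios improve from $3/5$ to $2/3$ for goods and from $1.733$ to $3/2$ for chores.

Several questions remain. We do not know the optimal ratio for the AnyPrice share in either setting. For chores, Example~\ref{example:lower} shows that a better ratio would have to use more of the APS than the chore share records. The ratio $4/3$ is known for equal entitlements \cite{FH23} and is a natural target. For goods, it may help to let an agent place claims on several different prefixes. It would also be interesting to determine the best ratio for chores that can be achieved from rankings and entitlements alone.

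\end{document}
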